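\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title{\bf\Large Elementary proofs for two families of\\ critically $3$-frustrated signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signed graph is critically $3$-frustrated if its frustration index is $3$ and drops whenever an edge is deleted. Cappello, Naserasr, Steffen and Wang proved that, up to subdivision, exactly two such signed graphs have no two edge-disjoint negative cycles, and exactly ten are planar and non-decomposable. We give self-contained proofs of both results.

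Earlier work on the first family starts from a linkage theorem, which supplies an embedding in the projective plane. Our proof uses no embedding and needs nothing deeper than Menger's theorem. For the second family, an observation on graphs with four vertices replaces the packing theorems used before, and the ten graphs are read off from their duals.
\end{abstract}

\section{Introduction}

Graphs are finite, loops and parallel edges may occur, and isolated vertices are ignored. A \emph{signed graph} $(G,\sigma)$ is a graph each of whose edges is declared positive or negative. The sign of a cycle is the product of the signs of its edges, and a signed graph without negative cycles is \emph{balanced}. We call $X\subseteq V(G)$ balanced if $G[X]$ is. The \emph{edge-cut} $\partial(X)$ is the set of edges with exactly one end in $X$; its \emph{sides} are $X$ and $V(G)\setminus X$, and its size is $d(X)$. \emph{Switching} at $X$ reverses the signs on $\partial(X)$. Signed graphs are counted up to switching and isomorphism.

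It is convenient to treat signatures as edge sets. Thus a \emph{signature} of $(G,\sigma)$ is the set of negative edges after some switching, and the symmetric difference of two signatures is an edge-cut. An edge set is a signature if and only if the cycles that it meets in an odd number of edges are precisely the negative ones \cite{Z82}. The \emph{frustration index} $\ell(G,\sigma)$ is the least size of a signature. It is additive over blocks and superadditive over edge-disjoint subgraphs.

\subsection{Critically $3$-frustrated signed graphs}

The following notions are due to Cappello and Steffen \cite{CS22}.

\begin{definition}
A signed graph of frustration index $k\geq1$ is \emph{critically $k$-frustrated} if deleting any edge lowers the index. It is then \emph{decomposable} if its edges can be partitioned into at least two critically frustrated subgraphs whose indices add up to $k$.
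\end{definition}

The signatures of $(G-e,\sigma)$ are the sets $S\setminus\{e\}$ with $S$ a signature of $(G,\sigma)$. So criticality says that every edge lies in a minimum signature. In particular, it excludes vertices of degree $1$. When $\ell(G,\sigma)=3$, we call a minimum signature a \emph{triple}.

\begin{lemma}\label{lem:dec}
Let $(G,\sigma)$ be critically $3$-frustrated.
\begin{enumerate}[label=(\roman*)]
\item It is decomposable if and only if $\ell(G-E(C),\sigma)\geq2$ for some negative cycle $C$. For such a cycle, $(G-E(C),\sigma)$ is critically $2$-frustrated.
\item If it is non-decomposable, then it is loopless, $2$-connected, and has no negative $2$-cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A decomposition has a part of index $1$, and we take $C$ in that part. Conversely, given $C$, superadditivity shows that $G-E(C)$ has index at most $2$, and at most $1$ after any further edge is deleted. So $C$ and $G-E(C)$ form a decomposition.

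(ii) Two or more blocks would form a decomposition, a loop being a block. A negative $2$-cycle has exactly one edge in every signature, so deleting its edges leaves index $2$.
\end{proof}

To \emph{subdivide} $t$ parallel edges $xy$ of equal sign is to replace them by $t$ edges $xv$ of that sign and $t$ positive edges $vy$, where $v$ is a new vertex. A signed graph that does not arise in this way is \emph{irreducible}. We need only two immediate consequences: a loopless irreducible signed graph has no vertex of degree $2$, and a simple signed graph of minimum degree at least $3$ is irreducible.

Among the irreducible critically $3$-frustrated signed graphs, let $\mathcal S^*(3)$ consist of those with no two edge-disjoint negative cycles,\footnote{The definition in \cite{CNSW} asks instead that no critically frustrated subgraph be decomposable. The two are equivalent \cite{CS22}; here is the nontrivial direction. Choose edge-disjoint negative cycles $C,C'$ whose union $H$ has the fewest edges. We show that $H$ is critically $2$-frustrated, which is clear if they share at most one vertex. The complement in $H$ of a negative cycle has even degrees and an odd number of negative edges, so by minimality it is a negative cycle. Hence every negative cycle of $H$ visits all common vertices. A segment $P$ of $C$ between consecutive common vertices forms a negative cycle with one arc of $C'$, so the other arc $P'$ is a segment too, and $P\cup P'$ is a positive cycle. No negative cycle has $P\cup P'$ in its complement, so deleting any edge of $P$ and any edge of $P'$ balances $H$. The same holds with $C$ and $C'$ exchanged.} and let $\mathcal P^*(3)$ consist of those that are planar and non-decomposable. Members of either family are non-decomposable, and so have minimum degree at least $3$. The main results of Cappello, Naserasr, Steffen and Wang \cite{CNSW} are that $\mathcal S^*(3)$ has two members and $\mathcal P^*(3)$ has ten.

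Their proof for $\mathcal S^*(3)$ analyzes the faces of an embedding in the projective plane. The embedding comes from a structure theorem of \cite{CS22}, which rests on the linkage theorem of Lu, Luo and Zhang \cite{LLZ18}. Zhiqian Wang's finiteness theorems for larger indices \cite{W26a,W26b} start from the same embedding. One could also pass to its dual and quote Barnette's classification of the irreducible triangulations of the projective plane \cite{B82}, but this needs both the structure theorem and a second classification.

For $\mathcal P^*(3)$, the first step is to show that there are six faces, all negative. In \cite{CNSW} this uses the packing theorem for signed graphs with no $(K_4,-)$-subdivision and the classification for index $2$. The graphs are then enumerated by order and degree sequence, with the help of a catalogue of cubic graphs. Wang \cite{W26c} extended the first step to every index by means of Seymour's theorem on packing $T$-cuts.

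Here we prove both classifications without any of these results. The statements are those of \cite{CNSW}, and our arguments are specific to index $3$. Besides basic facts on plane graphs and their duals, we use two classical theorems (see \cite{D17}). By Menger's theorem, two vertices are joined by $r$ edge-disjoint paths unless an edge-cut of size less than $r$ separates them. By Whitney's theorem, a simple $3$-connected planar graph has only one embedding in the sphere, up to homeomorphism.

Section~\ref{sec:S} treats $\mathcal S^*(3)$ and Section~\ref{sec:P} treats $\mathcal P^*(3)$. They can be read independently.

\section{The two members of the family $\mathcal S^*(3)$}\label{sec:S}

The two signed graphs are drawn in Figure~\ref{fig:S}. The first, $\hat G_1$, has three all-positive $4$-cycles $Q_i=p_iq_ip'_iq'_i$, $i\in\mathbb Z_3$. The cycle $Q_i$ is joined to $Q_{i+1}$ by a \emph{link}, consisting of the positive edge $q_ip_{i+1}$ and the negative edge $q'_ip'_{i+1}$. The second, $\hat G_2$, is the Petersen graph with negative edges $a_ja_{j+1}$ and positive edges $a_jv_j$ and $v_jv_{j+2}$, $j\in\mathbb Z_5$.

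\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.75,
 vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5.5mm,font=\scriptsize}]
\foreach \i in {0,1,2}{
 \node[vx] (p\i) at ({135-120*\i}:2.6) {$p_{\i}$};
 \node[vx] (qq\i) at ({105-120*\i}:3.2) {$q'_{\i}$};
 \node[vx] (pp\i) at ({75-120*\i}:3.2) {$p'_{\i}$};
 \node[vx] (q\i) at ({45-120*\i}:2.6) {$q_{\i}$};
 \draw[blue,thick] (p\i)--(q\i)--(pp\i)--(qq\i)--(p\i);}
\foreach \i/\j in {0/1,1/2,2/0}{
 \draw[blue,thick] (q\i)--(p\j);
 \draw[red,dashed,thick] (qq\i)--(pp\j);}
\begin{scope}[xshift=9cm]
\foreach \i in {0,...,4}{
 \node[vx] (a\i) at ({90-72*\i}:3.1) {$a_{\i}$};
 \node[vx] (v\i) at ({90-72*\i}:1.6) {$v_{\i}$};
 \draw[blue,thick] (a\i)--(v\i);}
\draw[red,dashed,thick] (a0)--(a1)--(a2)--(a3)--(a4)--(a0);
\draw[blue,thick] (v0)--(v2)--(v4)--(v1)--(v3)--(v0);
\end{scope}
\end{tikzpicture}
\caption{$\hat G_1$ and $\hat G_2$, with negative edges dashed}
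\label{fig:S}
\end{figure}

In the following lemmas, $(G,\sigma)$ is a member of $\mathcal S^*(3)$. We begin with its small edge-cuts. Part (ii) below is essentially in \cite{CS22}.

\begin{lemma}\label{lem:half}
Let $X$ be a nonempty balanced set.
\begin{enumerate}[label=(\roman*)]
\item At most $d(X)/2$ edges of any triple have an end in $X$.
\item If $d(X)\leq3$, then $X$ is a single vertex of degree $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S$ be a triple. As $X$ is balanced, the edges of $S$ inside $X$ form an edge-cut of $G[X]$, say with sides $Y$ and $Z$ (one may be empty). The signatures $S\sd\partial(Y)$ and $S\sd\partial(Z)$ have no edge inside $X$ and agree with $S$ on $G-X$. Each edge of $\partial(X)$ belongs to exactly one of them. So one of them has at most $d(X)/2$ edges with an end in $X$, and $S$, being minimum, has no more.

(ii) A triple containing an edge of a positive cycle contains two. By (i), therefore, $G[X]$ is a forest, and $d(X)\geq3|X|-2(|X|-1)=|X|+2$.
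\end{proof}

Every edge-cut has a balanced side, since there are no two disjoint negative cycles. Hence, for $\emptyset\neq X\subsetneq V(G)$,
\begin{equation}\label{eq:cut}
d(X)\geq4\quad\text{unless $X$ or its complement is a single vertex of degree $3$.}
\end{equation}

The next lemma was obtained in \cite{CS22} from the linkage theorem. Our proof is related to the use of submodularity and flows to study the maximum degree in \cite{W26c}.

\begin{lemma}\label{lem:cubic}
The graph $G$ is cubic, simple and triangle-free, and every triple is a matching.
\end{lemma}

\begin{proof}
Suppose that $v$ has degree at least $4$, and let $S=\{e_1,e_2,e_3\}$ be a triple. Subdivide each $e_i$ and identify the three new vertices into one vertex $t$. In the resulting graph $H$, the number of edges leaving a set $X\subseteq V(G)$ is
\[
\varphi(X)=d(X)+2\,|S\cap E(G[X])|.
\]
If $v\in X$, then $\varphi(X)\geq4$, and $\varphi(X)\geq6$ when $X$ contains both ends of some $e_i$. This is clear if $d(X)\geq4$. Otherwise, by \eqref{eq:cut}, either $X=V(G)$ and $\varphi(X)=6$, or $X$ omits just one vertex, of degree $3$. That vertex meets at most one edge of $S$, so $\varphi(X)\geq7$.

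Let $H_i$ be $H$ without the two halves of $e_i$. Four edge-disjoint paths from $v$ to $t$ in $H_i$ would pair up into two edge-disjoint closed trails of $G$, each with exactly one edge of $S$, and each would contain a negative cycle. So by Menger's theorem some $X_i\subseteq V(G)$ with $v\in X_i$ is left by at most three edges of $H_i$. By the bounds above, $X_i$ contains exactly one end of $e_i$ and $\varphi(X_i)=4$.

Since $\varphi(X\cup Y)+\varphi(X\cap Y)\leq\varphi(X)+\varphi(Y)$, the sets that contain $v$ and have $\varphi=4$ are closed under union. Thus $X=X_1\cup X_2\cup X_3$ has $\varphi(X)=4$. It contains no edge of $S$, so it is balanced and $d(X)=4$. But all three edges of $S$ have an end in $X$, contrary to Lemma~\ref{lem:half}(i).

So $G$ is cubic, and triples are matchings by Lemma~\ref{lem:half}(i). In particular $|V(G)|\geq6$, and the vertex set of a cycle of length $2$ or $3$ would violate \eqref{eq:cut}.
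\end{proof}

A version of the following lemma is derived from the embedding in \cite{W26a}.

\begin{lemma}\label{lem:four}
If $X$ is balanced and $d(X)=4$, then $G[X]$ is an edge or a $4$-cycle.
\end{lemma}

\begin{proof}
We use induction on $|X|$. By Lemma~\ref{lem:half}, $G[X]$ is connected and contains at most two edges of any triple. If it is a tree, then $|X|=d(X)-2=2$. Otherwise, a triple through an edge of one of its cycles has exactly two edges in $G[X]$. They form an edge-cut of $G[X]$ with sides $Y,Z$, and $d(Y)+d(Z)=8$. Lemma~\ref{lem:half}(i) gives $d(Y)=d(Z)=4$, so each side induces an edge or a $4$-cycle. If both induce edges, $G[X]$ is a $4$-cycle.

Suppose that $G[Y]$ is a $4$-cycle. Its two vertices with a neighbor in $Z$ are joined by three internally disjoint paths in $G[X]$, one of which has length at most $2$. A triple through an edge of that path has no other edge on it, being a matching. By parity it has an edge on each of the other two paths, and so three edges in $G[X]$, a contradiction.
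\end{proof}

We now distinguish whether or not there is a positive $4$-cycle. Both cases are settled by comparing the triples that meet one positive cycle. This was suggested by the dual picture of Barnette's triangulations \cite{B82}, where these triples are the non-contractible triangles through one vertex.

\begin{lemma}\label{lem:G1}
If $(G,\sigma)$ has a positive $4$-cycle, then it is $\hat G_1$.
\end{lemma}

\begin{proof}
Let $F=v_1v_2v_3v_4$ be the cycle, and let $s_i$ be the third edge at $v_i$. A triple that meets $F$ contains two opposite edges of $F$. So there are triples $\{v_1v_2,v_3v_4,g\}$ and $\{v_2v_3,v_4v_1,h\}$, where $g$ and $h$ have no end on $F$. Switching them at pairs of adjacent vertices of $F$ gives the triples
\begin{equation}\label{eq:four}
\{s_2,s_3,g\},\qquad\{s_1,s_4,g\},\qquad\{s_1,s_2,h\},\qquad\{s_3,s_4,h\}.
\end{equation}
Their symmetric differences are edge-cuts. As no edge-cut has size $2$, we have $g\neq h$, and there are sets $A,A'$ disjoint from $V(F)$ with
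\[
\partial(A)=\{s_1,s_3,g,h\},\qquad\partial(A')=\{s_2,s_4,g,h\}.
\]
Since $\partial(A\sd A')=\partial(V(F))$ and $G$ is connected, the sets $V(F),A,A'$ partition $V(G)$. Take $s_2,s_3,g$ as the negative edges. Then the three parts are all-positive, and any two are joined by one positive and one negative edge.

It follows that $A$ cannot be split into two connected sets, one containing the ends of $s_1,s_3$ and the other those of $g,h$. Indeed, adding the first to $V(F)$ and the second to $A'$ would give two disjoint unbalanced sets. Moreover, by \eqref{eq:four}, neither of $s_1,s_3$ shares an end with $g$ or $h$. So $G[A]$ is not an edge. By Lemma~\ref{lem:four} it is a $4$-cycle, and $s_1,s_3$ must end at opposite vertices of it. The same holds for $A'$ and $s_2,s_4$. This is the description of $\hat G_1$.
\end{proof}

\begin{lemma}\label{lem:G2}
If $(G,\sigma)$ has no positive $4$-cycle, then it is $\hat G_2$.
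\end{lemma}

\begin{proof}
All positive cycles now have length at least $5$. Let $N$ be a shortest negative cycle.

\medskip\noindent
{\bf Step 1:} \emph{There is a cycle $F$, disjoint from $N$, such that $G-E(F)$ is connected.}

The cycle $N$ has no chord. No vertex outside $N$ has two neighbors on $N$: its two edges would form a positive cycle with an arc of $N$ of length at least $3$, and a negative cycle shorter than $N$ with the other arc. Thus $G-V(N)$ is nonempty with minimum degree at least $2$, and contains a cycle.

We use the extremal choice familiar from Tutte's peripheral cycles \cite{T63}. Among the cycles $F$ disjoint from $N$, take one for which the component $K$ of $G-E(F)$ containing $N$ has the most vertices. Suppose that some edge $f$ has exactly one end in $K$. In $G-E(K)$ the vertices of $K$ have degree $0$ or $2$, and all others have degree $3$. So $G-E(K)-f$ has exactly one vertex of degree $1$, and hence contains a cycle. That cycle is a better choice than $F$. Therefore $K$ is spanning.

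\medskip\noindent
{\bf Step 2:} \emph{The triples that meet $F$ cut $G$ into pieces with two vertices each.}

The cycle $F$ is positive, so each of these triples has two edges on $F$ and one on $N$. By Step~1 no nonempty edge-cut lies in $E(F)$, so different triples use different edges of $N$. List them as $S_j$, $j\in\mathbb Z_m$, in the cyclic order of their edges $g_j$ on $N$. They cover $E(F)$, so $m\geq3$.

Let $B_j$ be the side of the edge-cut $S_{j-1}\sd S_j$ that contains the segment of $N$ between $g_{j-1}$ and $g_j$. Each vertex of $N$ lies in exactly one $B_j$. Every other vertex reaches $N$ by a path with no edge in $F$ or $N$, and such a path crosses none of these edge-cuts. So the sets $B_j$ partition $V(G)$.

An edge of $F$ belongs to some $S_j$ but not to all, because a triple through an adjacent edge of $F$ omits it. So it lies in $S_i\setminus S_{i-1}$ for some $i$ and in $S_{k-1}\setminus S_k$ for some $k\neq i$. It then joins $B_i$ to $B_k$, and we direct it that way. Thus, among the edges of $F$,
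\begin{equation}\label{eq:dir}
\text{those in $S_j\setminus S_{j-1}$ leave $B_j$, and those in $S_{j-1}\setminus S_j$ enter $B_j$.}
\end{equation}
As triples are matchings, no two edges leave the same vertex or enter the same vertex. So $F$ is a directed cycle. Write $\inn(v)$ and $\out(v)$ for its edges entering and leaving $v$.

Put $W_j=B_j\cap V(F)$ and $A_j=B_j\setminus W_j$. Since $\out(v)\in S_j$ for $v\in W_j$, we have $|W_j|\leq2$. By Step~1, $F$ has no chord, so the third edge at each vertex of $W_j$ goes to $A_j$. The only other edges leaving $A_j$ are $g_{j-1}$ and $g_j$. Hence $d(A_j)=2+|W_j|$, and $A_j$ is balanced because it contains no edge of $S_j$.

Suppose that $W_j=\{u,w\}$ with $u\neq w$, so that $S_{j-1}=\{g_{j-1},\inn(u),\inn(w)\}$. By Lemma~\ref{lem:four}, $G[A_j]$ is an edge $xy$, where $x$ is an end of $g_{j-1}$. If $x$ has a neighbor in $W_j$, say $u$, then switching $S_{j-1}$ at $\{x,u\}$ gives the triple $\{xy,\out(u),\inn(w)\}$, which meets $F$ but is not on our list. So $y$ is adjacent to both $u$ and $w$. The path $uyw$ and the directed path of $F$ from $w$ to $u$ form a cycle that meets $S_{j-1}$ only in $\inn(u)$. This cycle is negative and edge-disjoint from $N$, a contradiction.

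Thus $d(A_j)\leq3$. By Lemma~\ref{lem:half}(ii), $A_j=\{a_j\}$ and $W_j=\{v_j\}$, where $a_jv_j$ is an edge and $g_j=a_ja_{j+1}$.

\medskip\noindent
{\bf Step 3:} \emph{The edges of $F$ are $v_jv_{j+2}$, and $m=5$.}

Both $\out(v_j)$ and $\inn(v_{j+1})$ belong to $S_j$. They are distinct, for otherwise $a_ja_{j+1}v_{j+1}v_j$ would be a positive $4$-cycle. Hence
\[
S_j=\{a_ja_{j+1},\ \out(v_j),\ \inn(v_{j+1})\}.
\]
The edge $\out(v_j)$ does not enter $B_{j+1}$, so by \eqref{eq:dir} it also lies in $S_{j+1}$, where it can only be $\inn(v_{j+2})$. So $F$ consists of the edges $v_jv_{j+2}$. Since $F$ is a single cycle and is positive, $m$ is odd and $m\geq5$.

The path $R_j=v_ja_ja_{j+1}v_{j+1}$ and the directed path of $F$ from $v_{j+1}$ to $v_j$ form a cycle that meets $S_j$ only in $a_ja_{j+1}$, and so is negative. A triple through $a_0v_0$ is not on our list, so it avoids $F$ and must contain an edge of every $R_j$. Each edge lies on at most two of these paths, so $m\leq6$. Therefore $m=5$. Switching $S_0=\{a_0a_1,v_0v_2,v_4v_1\}$ at $\{a_2,a_4,v_2,v_4\}$ gives $E(N)$, and $(G,\sigma)$ is $\hat G_2$.
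\end{proof}

\begin{theorem}[\cite{CNSW}]\label{thm:S}
We have $\mathcal S^*(3)=\{\hat G_1,\hat G_2\}$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:G1} and~\ref{lem:G2}, it remains to check that both belong to the family. They are simple and cubic, hence irreducible, and their edge-disjoint cycles are vertex-disjoint. Note that six negative cycles covering each edge twice force $\ell\geq3$.

\smallskip
\emph{The signed graph $\hat G_1$.} For each $i$, take two $6$-cycles through both edges of the link from $Q_i$ to $Q_{i+1}$ that together cover $Q_i$ and $Q_{i+1}$. These are six negative cycles covering each edge twice, so $\ell=3$. The given signature and its switchings at the sets $V(Q_i)$ are four triples, and any two edges from different links lie in one of them. For an edge $xy$ of $Q_i$, take the one containing the link edges at $x$ and $y$, and switch at $\{x,y\}$. The resulting triple contains the two edges of $Q_i$ adjacent to $xy$. So every edge lies in a triple.

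Suppose that there are two disjoint negative cycles. A cycle meets the three links with the same parity. If both cycles use one edge of each link, together they have three negative edges, whereas this number must be even. So one of them uses only whole links, and an odd number of them. It cannot use all three, as the other cycle needs a negative edge. It thus uses one link and three vertices of each of two cycles $Q_i$. The only cycle disjoint from it is the third $Q_i$, which is positive.

\smallskip
\emph{The signed graph $\hat G_2$.} The cycle $a_0a_1a_2a_3a_4$ and the five cycles $a_ja_{j+1}v_{j+1}v_{j+3}v_j$ are negative and cover each edge twice. Switching at $\{a_2,a_4,v_2,v_4\}$ or at $\{a_1,a_3\}$ gives the signatures $\{a_0a_1,v_0v_2,v_4v_1\}$ and $\{a_1v_1,a_3v_3,a_4a_0\}$, whose rotations cover all edges. So $\hat G_2$ is critically $3$-frustrated.

As the girth is $5$, two disjoint negative cycles would cover all vertices. The remaining edges would form a perfect matching with an odd number of negative edges, hence with exactly one, say $a_0a_1$. It would contain $a_2v_2,a_3v_3,a_4v_4$, leaving the nonadjacent vertices $v_0,v_1$ unmatched, a contradiction.
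\end{proof}

\section{The ten signed planar graphs of $\mathcal P^*(3)$}\label{sec:P}

Let $G$ be a loopless $2$-connected plane graph and $D$ its dual, with the edges of the two identified. The facial cycles generate the cycle space of $G$. So an edge set is a signature of $(G,\sigma)$ if and only if its vertices of odd degree in $D$ are exactly the negative faces.

We use the following observation twice. It holds because pairwise intersecting edges lie in a triangle or share a vertex.

\begin{observation}\label{obs:four}
A loopless graph on four vertices with no perfect matching has an isolated vertex or three pairwise nonadjacent vertices.
\end{observation}

\begin{theorem}[\cite{CNSW}]\label{thm:six}
A non-decomposable critically $3$-frustrated signed plane graph has exactly six faces, each bounded by a negative cycle.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dec}, $G$ is loopless and $2$-connected, and deleting the edges of any negative cycle leaves index at most $1$. In particular, there are no three edge-disjoint negative cycles. Let $T$ be the set of negative faces. As $T$ is the set of odd-degree vertices of a triple in $D$, and is nonempty, $|T|\in\{2,4,6\}$.

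Suppose that $T=\{A,B\}$. Every path from $A$ to $B$ in $D$ is a signature, so has length at least $3$. Add modulo $2$ the boundaries of $A$ and of all faces adjacent to $A$. The sum has even degrees, an odd number of negative edges, and no edge of $A$ or $B$. So it contains a negative cycle edge-disjoint from both, a contradiction.

Suppose that $|T|=4$. A perfect matching of $D[T]$ would be a signature of size $2$, and three pairwise nonadjacent faces in $T$ would give three edge-disjoint negative cycles. By Observation~\ref{obs:four}, some $A\in T$ shares no edge with the other three faces in $T$. No edge lies on all three of these, so $\ell(G-E(A),\sigma)\geq2$, a contradiction.

Hence $|T|=6$, and every triple is a perfect matching of $D[T]$. Since every edge lies in a triple, there are no other faces.
\end{proof}

We describe the ten graphs through their duals. Seven of the duals are the simple $3$-connected planar graphs in the table below. Here $P_n$ is the path on $n$ vertices, $+$ denotes disjoint union, and the last column gives the name of $G$ in \cite{CNSW}.

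\begin{center}
\begin{tabular}{lll}
\hline
Complement of $D$ & $D$ & $G$\\
\hline
$C_6$ & triangular prism & $K_5^-$\\
$P_6$ & prism with a diagonal in one square face & $G'_4$\\
$C_5+K_1$ & wheel $W_5$ & $W_5$\\
$P_5+K_1$ & $W_5$ with one chord of the rim & $G'_7$\\
$P_4+2K_1$ & $W_5$ with two adjacent chords of the rim & $G_8$\\
$P_4+K_2$ & octahedron minus an edge & $G_7$\\
$3K_2$ & octahedron & cube\\
\hline
\end{tabular}
\end{center}

For the other three, draw $K_{2,4}$ with vertices $p,q$ of degree $4$. In each of two opposite faces, join the two vertices of degree $2$. Then draw an edge $pq$ in $r$ of the two remaining faces, where $r\in\{0,1,2\}$, and call the result $D_r$. Its dual consists of two copies of $K_4-e$ whose vertices of degree $2$ are paired across the copies; $r$ pairs are joined by an edge and the others are identified. For $r=0,1,2$ these are the graphs called $G_4$, the Moser spindle, and $G'_8$ in \cite{CNSW}.

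\begin{theorem}[\cite{CNSW}]\label{thm:P}
The family $\mathcal P^*(3)$ has exactly ten members: the ten plane graphs $G$ above, signed so that every face is negative.
\end{theorem}

\begin{proof}
Let $(G,\sigma)\in\mathcal P^*(3)$ be drawn in the plane. By Theorem~\ref{thm:six}, $D$ has six vertices and the drawing determines $\sigma$ up to switching. The graph $G$ is simple: it has no negative $2$-cycle, and a positive one could be redrawn to bound a face. Thus $D$ is loopless and $2$-connected, and all its degrees and face lengths are at least $3$.

If two edges of $D$ have the same ends $p,q$, then each side of the closed curve they form contains a vertex, as no face has length $2$. So $\{p,q\}$ separates $D$, and $p$ has a neighbor on each side. It follows that every vertex of $D$ has at least three distinct neighbors.

\medskip\noindent
{\bf Case} (1): \emph{Some pair $\{p,q\}$ separates $D$.}
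Then $D-\{p,q\}$ has two components with two vertices each, and these four vertices are adjacent to both $p$ and $q$. No other pair separates $D$, so only $pq$ can be a multiple edge. The edges of the two components occupy opposite faces of the resulting $K_{2,4}$, and each of the other two faces holds at most one edge $pq$. So $D$ is $D_0$, $D_1$ or $D_2$.

\medskip\noindent
{\bf Case} (2): \emph{No pair separates $D$.}
Then $D$ is simple and $3$-connected. Its complement has maximum degree at most $2$, so is a disjoint union of paths and cycles. These cannot be divided into two groups with three vertices each, since $D$ contains no $K_{3,3}$. Their orders are therefore
\[
6,\qquad5+1,\qquad4+2,\qquad4+1+1,\qquad\text{or}\qquad2+2+2.
\]
None is a $4$-cycle, since the other two vertices would separate $D$. This leaves the seven rows of the table, and each determines $G$ by Whitney's theorem.

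\medskip
Conversely, let $G$ be one of the ten graphs. It is simple and $2$-connected with minimum degree at least $3$, so every signing of it is irreducible. Let $pq$ be any edge of $D$. Every vertex of $D$ has at least three neighbors. Hence $D-\{p,q\}$ has no isolated vertex, and three pairwise nonadjacent vertices would give a $K_{3,3}$ in $D$. By Observation~\ref{obs:four}, $pq$ lies in a perfect matching of $D$. Making one perfect matching negative makes all six faces negative. Then $\ell=3$, the triples are the perfect matchings of $D$, and $(G,\sigma)$ is critically $3$-frustrated.

Suppose that it is decomposable, and take $C$ as in Lemma~\ref{lem:dec}(i). Since $G-E(C)$ has no vertex of degree $1$, each vertex of $C$ has degree at least $4$ in $G$. With $n=|V(G)|$, Euler's formula gives $|E(G)|=n+4$, so
\[
3\leq|V(C)|\leq\sum_{v\in V(G)}\bigl(d(v)-3\bigr)=8-n.
\]
As $G$ is simple, $n=5$, $G$ is $K_5$ minus an edge, and $G-E(C)=K_{2,3}$. Two of the three paths joining the vertices of degree $3$ in $K_{2,3}$ have the same sign, so its index is at most $1$, a contradiction.

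Finally, the seven graphs $G$ in the table are $3$-connected and have non-isomorphic duals, so they are distinct by Whitney's theorem. The other three are not $3$-connected and have $6$, $7$ and $8$ vertices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B82}
D.~Barnette.
Generating the triangulations of the projective plane.
\emph{J. Combin. Theory Ser. B}, 33:222--230, 1982.

\bibitem{CNSW}
C.~Cappello, R.~Naserasr, E.~Steffen, and Zhouningxin Wang.
Critically $3$-frustrated signed graphs.
arXiv:2304.10243, 2023.

\bibitem{CS22}
C.~Cappello and E.~Steffen.
Frustration-critical signed graphs.
\emph{Discrete Appl. Math.}, 322:183--193, 2022.

\bibitem{D17}
R.~Diestel.
\emph{Graph Theory}.
Springer, fifth edition, 2017.

\bibitem{LLZ18}
Y.~Lu, R.~Luo, and C.-Q.~Zhang.
Multiple weak $2$-linkage and its applications on integer flows of signed graphs.
\emph{European J. Combin.}, 69:36--48, 2018.

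\bibitem{T63}
W.~T.~Tutte.
How to draw a graph.
\emph{Proc. London Math. Soc. (3)}, 13:743--767, 1963.

\bibitem{W26a}
Zhiqian Wang.
Finiteness of non-decomposable critically $4$ and $5$-frustrated signed graphs.
arXiv:2603.11883, 2026.

\bibitem{W26b}
Zhiqian Wang.
Finiteness of non-decomposable critically frustrated signed graphs.
arXiv:2611.06017, 2026.

\bibitem{W26c}
Zhiqian Wang.
Resolutions of three conjectures on critically frustrated signed graphs.
arXiv:2612.03547, 2026.

\bibitem{Z82}
T.~Zaslavsky.
Signed graphs.
\emph{Discrete Appl. Math.}, 4:47--74, 1982.

\end{thebibliography}

\end{document}
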